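\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\DD}{\mathcal D^{1,2}}
\newcommand{\Lrad}{\hat\Lambda_1^{rad}}

\begin{document}

\title[A short proof of symmetry breaking in sectors and cones]{A short proof of symmetry breaking for semilinear elliptic equations in spherical sectors and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciraolo, Pacella and Polvara showed that the Gidas--Ni--Nirenberg theorem fails for mixed boundary value problems in a class of nonconvex spherical sectors, and obtained a similar result for the critical Neumann problem in cones. We give short, self-contained proofs of their three symmetry breaking theorems, without spectral decomposition or blow-up analysis. The main new ingredient is an explicit test function coming from the M\"obius transformations of the ball. It also gives an explicit range of exponents for which the Lane--Emden problem in the sector has a nonradial positive solution.
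\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge3$ and a smooth connected open set $D\subset\Sph$. In polar coordinates $x=r\theta$, the cone and the spherical sector over $D$ are
\[
\Sigma_D=\{r\theta:\ r>0,\ \theta\in D\},\qquad S_D=\Sigma_D\cap B_1 .
\]
Put $\Gamma_1=\partial\Sigma_D\cap\partial S_D$. Given a locally Lipschitz function $f$, we are interested in positive solutions of
\begin{equation}\label{sector}
\begin{cases}
-\Delta u=f(u)&\text{in }S_D,\\
\partial_\nu u=0&\text{on }\Gamma_1,\\
u=0&\text{on }D.
\end{cases}
\end{equation}
Solutions are understood weakly in $H=H_0^1(S_D\cup\Gamma_1)$, the $H^1$-closure of $C^1_c(S_D\cup\Gamma_1)$. A function is called radial if it depends only on $r$.

In a ball, positive solutions of the Dirichlet problem are radial \cite{GNN}. There are analogous results in convex sectors; see \cite{BP} and the references in \cite{CPP}. Without convexity the relevant quantity is $\lambda_1(D)$, the first positive Neumann eigenvalue of $-\Delta_{\Sph}$ on $D$. Iacopetti, Pacella and Weth \cite{IPW} used the condition $\lambda_1(D)<N-1$ to break symmetry in overdetermined and isoperimetric problems, and gave examples of such domains. Ciraolo, Pacella and Polvara then proved three symmetry breaking theorems for semilinear equations \cite[Theorems 1.2--1.4]{CPP}. Our purpose is to prove these theorems more simply.

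The Morse index $m(u)$ of a solution is the largest dimension of a subspace of $C_c^1(S_D\cup\Gamma_1)$ on which
\[
Q_u(v)=\int\big(|\nabla v|^2-f'(u)v^2\big)\,dx
\]
is negative definite. (A locally bounded Borel representative of $f'$ is fixed throughout.) For a bounded radial solution $u$, set
\begin{equation}\label{forms}
q_u(\psi)=\int_0^1\big(\psi'^2-f'(u)\psi^2\big)r^{N-1}dr,\qquad
h(\psi)=\int_0^1\psi^2r^{N-3}dr .
\end{equation}
The first singular radial eigenvalue of \cite[Section 2]{CPP} is
\[
\Lrad(u)=\inf\big\{q_u(\psi)/h(\psi):\ \psi\in H_{rad},\ \psi\ne0\big\},
\]
where $H_{rad}$ is the space of radial functions in $H$. The general criterion reads as follows.

\begin{theorem}\label{T1}
Let $\tilde u$ be a bounded positive radial solution of \eqref{sector} such that
\[
\text{either}\quad\Lrad(\tilde u)\ge0\qquad\text{or}\qquad\lambda_1(D)<-\Lrad(\tilde u).
\]
Then $m(\tilde u)\ne1$. In particular, if $\tilde u$ is the only positive radial solution, then every positive weak solution $\bar u$ of Morse index one is nonradial.
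\end{theorem}

The last sentence is \cite[Theorem 1.2]{CPP}, with the uniqueness hypothesis in the sense in which it is used in the proof there. When $\bar u$ is bounded, uniqueness among bounded solutions is of course enough.

The failure of the Gidas--Ni--Nirenberg theorem comes from the Lane--Emden nonlinearity. We write $2^*=\frac{2N}{N-2}$ and $p_S=2^*-1$.

\begin{theorem}\label{T2}
Assume $\lambda_1(D)<N-1$ and let
\[
p_0=1+\frac{8N}{(N-2)\big(3N-1-\lambda_1(D)\big)} .
\]
Then $1<p_0<p_S$, and for every $p\in(p_0,p_S)$ problem \eqref{sector} with $f(u)=u^p$ has a nonradial positive solution.
\end{theorem}

This is \cite[Theorem 1.3]{CPP}, where $p_0$ is not explicit. The proofs in \cite{CPP} construct the singular eigenfunctions of the linearized operator, decompose its spectrum, and derive exact formulas for the Morse index. The radial solution is then rescaled as $p\to p_S$ and compared with a limit eigenvalue problem in $\R^N$ (see \cite{DIP}). For the H\'enon equation, Amadori and Gladiali \cite{AG} had used a related argument, combining a blow-up analysis with a cut-off of $u'$ as test function.

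None of this is needed for symmetry breaking. Theorem \ref{T1} follows by writing $Q_u$ in polar coordinates. For Theorem \ref{T2} we use the single function
\begin{equation}\label{psi}
\psi=(N-2)\,r\,u-(1-r^2)\,u',
\end{equation}
where $u$ is a radial solution. It vanishes at $r=1$, so no cut-off is required, and it satisfies a pointwise differential inequality which gives, for every $p\in(1,p_S)$,
\begin{equation}\label{bound}
\Lrad(u)\le\frac{q_u(\psi)}{h(\psi)}\le-(N-1)+2N\,\frac{p_S-p}{p-1}.
\end{equation}
We take no limit in $p$ and do not use uniqueness of the radial solution. To our knowledge this use of \eqref{psi} is new. Testing with a radial function times an angular eigenfunction is a standard device; see \cite{SSW,CW} and \cite[Section 4]{CPP}.

The third theorem concerns the critical problem
\begin{equation}\label{cone}
\begin{cases}
-\Delta w=w^{p_S},\quad w>0&\text{in }\Sigma_D,\\
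\partial_\nu w=0&\text{on }\partial\Sigma_D\setminus\{0\}.
\end{cases}
\end{equation}
In every cone it is solved by the bubble $U=(N(N-2))^{\frac{N-2}4}(1+r^2)^{-\frac{N-2}2}$. We refer to \cite{LPT,CFR} for symmetry in convex cones, to \cite{CP} for the first nonradial solutions, and to \cite{PPP} for bifurcation from $U$.

\begin{theorem}\label{T3}
Assume $\lambda_1(D)<N-1$ and $|D|\le\frac12|\Sph|$. Then \eqref{cone} has a bounded nonradial solution $w$ with $w(x)=O(|x|^{2-N})$ as $|x|\to\infty$.
\end{theorem}

This contains \cite[Theorem 1.4]{CPP}, where $\overline D$ lies in a hemisphere. As in \cite{CPP}, we minimize the Sobolev quotient and use $U'$ to show that the bubble is not a minimizer. In \cite{CPP} the minimizer is taken from \cite{CP}, which relies on a blow-up analysis and an energy expansion at a convex boundary point, and the decay comes from the Kelvin transform and regularity results of \cite{CFR}. Nazarov and Rastegaev \cite{NR}, who treat the $p$-Laplacian, observed that a bound on $|D|$ can replace the expansion, and obtained the minimizer from a concentration--compactness principle for measures. We keep their observation and prove existence and decay by two short direct arguments. In this part the tools are classical, and the saving lies in their arrangement.

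Apart from textbook facts (the Hardy, Sobolev and Rellich theorems, elliptic regularity and the maximum principle), we quote only the Aubin--Talenti theorem and the Brezis--Lieb lemma, both for Theorem \ref{T3} alone.

Section 2 contains two elementary computations. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorem \ref{T3} in Section 4.

\section{Preliminary results}

We identify a radial function with its profile. Thus $H_{rad}$ is the radial subspace of $H_0^1(B_1)$, in which $C_c^\infty(0,1)$ is dense. By Hardy's inequality
\begin{equation}\label{hardy}
h(\psi)\le\frac4{(N-2)^2}\int_0^1\psi'^2r^{N-1}dr,
\end{equation}
both forms in \eqref{forms} are continuous on $H_{rad}$. Fix a Neumann eigenfunction $Y\in C^\infty(\overline D)$ with
\[
\int_DY\,d\theta=0,\qquad\int_DY^2d\theta=1,\qquad\int_D|\nabla_\theta Y|^2d\theta=\lambda_1(D).
\]
By density and \eqref{hardy}, $\psi(r)Y(\theta)\in H$ whenever $\psi\in H_{rad}$.

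If $u$ is radial, polar coordinates give
\begin{equation}\label{polar}
Q_u(v)=\int_Dq_u\big(v(\cdot,\theta)\big)\,d\theta+\int_0^1\!\!\int_D|\nabla_\theta v|^2r^{N-3}\,d\theta\,dr .
\end{equation}
In particular, for $s,t\in\R$,
\begin{equation}\label{plane}
Q_u(s\psi+t\psi Y)=s^2|D|\,q_u(\psi)+t^2\big(q_u(\psi)+\lambda_1(D)h(\psi)\big).
\end{equation}
The same identities hold in $\Sigma_D$, with all radial integrals taken over $(0,\infty)$.

Next consider the quotient
\[
R(v)=\|\nabla v\|_2^2\big/\|v\|_{p+1}^2,\qquad v\in X\setminus\{0\},
\]
where either $X=H$ and $1<p<p_S$, or $p=p_S$ and
\[
X=\DD(\Sigma_D)=\{v\in L^{2^*}(\Sigma_D):\ \nabla v\in L^2(\Sigma_D)\}.
\]
A minimizer $u$ of $R$ is called \emph{normalized} if $u\ge0$ and $\int|\nabla u|^2=\int u^{p+1}$. If $v$ is any minimizer, then a multiple of $|v|$ is a normalized minimizer.

\begin{proposition}\label{second}
A normalized minimizer $u$ is positive and satisfies
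\begin{equation}\label{weak}
\int\nabla u\cdot\nabla\varphi\,dx=\int u^p\varphi\,dx\qquad\text{for all }\varphi\in X.
\end{equation}
If $u$ is radial, then $q_u(\psi)+\lambda_1(D)h(\psi)\ge0$ whenever $\psi Y\in X$, where $q_u$ is formed with $f(u)=u^p$.
\end{proposition}

\begin{proof}
Equation \eqref{weak} is the Euler--Lagrange equation, and $u>0$ by the strong maximum principle. Let $u$ be radial and put $\varphi=\psi Y$ and $E=\int u^{p+1}$. Since $Y$ has mean zero, both sides of \eqref{weak} vanish. Hence
\begin{align*}
\int|\nabla(u+t\varphi)|^2&=E+t^2\int|\nabla\varphi|^2,\\
\int|u+t\varphi|^{p+1}&=E+\frac{p(p+1)}2\,t^2\int u^{p-1}\varphi^2+o(t^2).
\end{align*}
It follows that $R(u+t\varphi)=R(u)\big(1+t^2Q_u(\varphi)/E+o(t^2)\big)$. So $Q_u(\varphi)\ge0$, which is the claim by \eqref{plane}.
\end{proof}

\section{Application to semilinear problems in the sector}

\subsection{Morse index of radial solutions and proof of Theorem \ref{T1}}

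\begin{proof}[Proof of Theorem \ref{T1}]
If $\Lrad(\tilde u)\ge0$, then $q_{\tilde u}\ge0$ on $H_{rad}$. For $v\in C_c^1(S_D\cup\Gamma_1)$ every slice $v(\cdot,\theta)$ belongs to $H_{rad}$, so $Q_{\tilde u}(v)\ge0$ by \eqref{polar}. Thus $m(\tilde u)=0$.

If $\Lrad(\tilde u)<-\lambda_1(D)$, then by density some $\psi\in C_c^\infty(0,1)$ satisfies $q_{\tilde u}(\psi)+\lambda_1(D)h(\psi)<0$. A fortiori $q_{\tilde u}(\psi)<0$. By \eqref{plane}, $Q_{\tilde u}$ is negative definite on the plane spanned by $\psi$ and $\psi Y$. Thus $m(\tilde u)\ge2$.

In both cases a solution $\bar u$ of Morse index one differs from $\tilde u$. If it is positive and $\tilde u$ is the only positive radial solution, it is therefore nonradial.
\end{proof}

\subsection{The Lane--Emden equation and proof of Theorem \ref{T2}}

\begin{proposition}\label{key}
Let $1<p<p_S$, and let $u\in C^2(\overline B_1)$ be a positive radial solution of $-\Delta u=u^p$ in $B_1$ with $u(1)=0$. Then the function $\psi$ in \eqref{psi} belongs to $H_{rad}\setminus\{0\}$ and satisfies \eqref{bound}.
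\end{proposition}

\begin{proof}
From $-r^{N-1}u'(r)=\int_0^rs^{N-1}u^p\,ds$ we see first that $u$ is decreasing, and then that $-u'\ge ru^p/N$. The latter means $(u^{1-p})'\ge(p-1)r/N$, which we integrate from $0$ to $r$. Thus on $(0,1)$
\begin{equation}\label{pointwise}
0<(N-2)\,ru\le\psi,\qquad r^2u^{p-1}\le\frac{2N}{p-1}.
\end{equation}
Consider the operator
\[
L=-\frac{d^2}{dr^2}-\frac{N-1}r\frac d{dr}+\frac{N-1}{r^2}-pu^{p-1}.
\]
Differentiating the equation $u''+\frac{N-1}ru'+u^p=0$ gives $Lu'=0$. The product rule and the equation then give
\begin{align*}
L(r^2u')&=-4ru''-2Nu'=2(N-2)u'+4ru^p,\\
L(ru)&=-2u'-(p-1)ru^p .
\end{align*}
In $L\psi$ the terms containing $u'$ cancel. Since $4-(N-2)(p-1)=(N-2)(p_S-p)$, we are left with
\begin{equation}\label{identity}
L\psi=(p_S-p)(N-2)\,ru^p\le2N\,\frac{p_S-p}{p-1}\,\frac\psi{r^2},
\end{equation}
where the inequality follows from \eqref{pointwise}.

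We have $\psi\in C^1[0,1]$ and $\psi(1)=0$, so $\psi\in H_{rad}$ and $r^{N-1}\psi\psi'$ vanishes at both endpoints. Multiplying \eqref{identity} by $r^{N-1}\psi>0$ and integrating by parts, we obtain
\[
q_u(\psi)+(N-1)h(\psi)\le2N\,\frac{p_S-p}{p-1}\,h(\psi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $3N-1-\lambda_1(D)>2N$, we have $1<p_0<p_S$. For $p>1$, the condition $p>p_0$ is equivalent to
\begin{equation}\label{range}
2N\,\frac{p_S-p}{p-1}<N-1-\lambda_1(D).
\end{equation}
Let $p\in(p_0,p_S)$. By \eqref{hardy} along rays, $\|\nabla v\|_2$ is an equivalent norm on $H$. The smooth domain $D$ is a union of small caps of one fixed radius, so $S_D$ has the interior cone property, and $H$ embeds compactly in $L^{p+1}(S_D)$. Hence $R$ has a normalized minimizer $u$ in $H$. By Proposition \ref{second} it is a positive solution of \eqref{sector}.

Suppose that $u$ is radial. Replacing test functions by their spherical means, we see that its profile solves $-\Delta u=u^p$ weakly in $H_0^1(B_1)$. As $p$ is subcritical, $u\in C^2(\overline B_1)$. Proposition \ref{key} and \eqref{range} now give $q_u(\psi)+\lambda_1(D)h(\psi)<0$, contradicting Proposition \ref{second}.
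\end{proof}

\begin{remark}
For $e\in\R^N$, the field $Z=2(e\cdot x)x-(1+|x|^2)e$ generates M\"obius transformations of $B_1$, and
\[
Z\cdot\nabla u+\frac{N-2}{2N}(\operatorname{div}Z)\,u=\psi(r)\,e\cdot\theta .
\]
So $\psi(1)=0$ because $Z$ is tangent to the unit sphere, and the factor $p_S-p$ in \eqref{identity} measures the failure of conformal invariance. Conformal fields play a similar role in the identities of Pohozaev and of Kazdan and Warner \cite{KW}. The second bound in \eqref{pointwise} is classical; see for instance \cite{Ni}.
\end{remark}

\section{The critical problem in the cone}

In this section $p=p_S$, $X=\DD(\Sigma_D)$ and $\sigma=\inf_{X\setminus\{0\}}R$. Let $\mathcal S$ be the infimum of the same quotient on $\DD(\R^N)$. We use two classical results.
\begin{itemize}
\item The infimum $\mathcal S$ is attained by $U$ (Aubin \cite{Au}, Talenti \cite{Ta}).
\item If $v_n$ is bounded in $L^{2^*}$ and $v_n\to v$ a.e., then $\|v_n\|_{2^*}^{2^*}-\|v_n-v\|_{2^*}^{2^*}\to\|v\|_{2^*}^{2^*}$ (Brezis and Lieb \cite{BL}).
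\end{itemize}

We start with the Emden--Fowler change of variables, as in \cite{CW}. Let $\kappa=\frac{N-2}2$ and $A_j=\Sigma_D\cap\{e^j<r<e^{j+1}\}$ for $j\in\mathbb Z$. If $v\in X$ vanishes near $0$ and $\infty$, then $z(t,\theta)=e^{\kappa t}v(e^t\theta)$ satisfies
\[
\int_{\Sigma_D}|v|^{2^*}=\int_{\R\times D}|z|^{2^*},\qquad
\int_{\Sigma_D}|\nabla v|^2=\int_{\R\times D}\big(z_t^2+|\nabla_\theta z|^2+\kappa^2z^2\big).
\]
Adding the Sobolev inequalities for $z$ on the congruent sets $(j,j+1)\times D$, we get
\begin{equation}\label{shells}
\|v\|_{2^*}^2\le\sum_{j\in\mathbb Z}\|v\|_{L^{2^*}(A_j)}^2\le C\|\nabla v\|_2^2 .
\end{equation}
Such $v$ are dense in $X$: a cut-off across $A_j$ creates a gradient term with squared $L^2$ norm at most $Ce^{-2j}\int_{A_j}v^2\le C\|v\|^2_{L^{2^*}(A_j)}$, which tends to $0$ as $|j|\to\infty$. The corresponding $z$ are dense in $H^1(\R\times D)$. So these formulas hold on all of $X$ and identify it with $H^1(\R\times D)$. In particular $\sigma>0$, and $X$ is a Hilbert space with norm $\|\nabla v\|_2$. Translation and reflection in $t$ show that the dilations $e^{\kappa j}v(e^jx)$ and the Kelvin transform $v^*(x)=|x|^{2-N}v(x/|x|^2)$ preserve $X$, $\|v\|_{2^*}$ and $\|\nabla v\|_2$.

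Theorem \ref{T3} rests on the next two statements. They are known (see \cite{CP,NR} for the first and \cite{CFR,CPP} for the second), and we prove them directly below.

\begin{proposition}\label{attained}
If $\sigma<2^{-2/N}\mathcal S$, then $\sigma$ is attained.
\end{proposition}

\begin{proposition}\label{bounded}
Every nonnegative solution $w\in X$ of \eqref{weak} is bounded.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T3}]
Extending a radial $v\in X\setminus\{0\}$ to $\R^N$, we see that
\[
R(v)\ge R(U)=\big(|D|/|\Sph|\big)^{2/N}\mathcal S .
\]
As in Section 3, $LU'=0$, where $L$ is now formed with $U$. We have $U'=O(r)$ at $0$, and $|U'|+r|U''|=O(r^{1-N})$ at infinity. Hence $U'Y\in X$, and an integration by parts gives
\[
q_U(U')+\lambda_1(D)h(U')=\big(\lambda_1(D)-(N-1)\big)h(U')<0 .
\]
Since $\int|\nabla U|^2=\int U^{2^*}$, Proposition \ref{second} shows that $U$ is not a minimizer. Therefore
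\[
\sigma<R(U)\le2^{-2/N}\mathcal S .
\]
By Proposition \ref{attained} there is a normalized minimizer $w$, and it is nonradial because $R(w)<R(U)$. Its Kelvin transform $w^*$ is also a normalized minimizer. By Propositions \ref{second} and \ref{bounded}, both are bounded weak solutions of \eqref{cone}, hence classical away from the vertex. Finally, $w(x)\le\|w^*\|_\infty|x|^{2-N}$.
\end{proof}

The next proof combines Lions' argument against vanishing \cite{Li}, the IMS localization formula and the Brezis--Lieb lemma.

\begin{proof}[Proof of Proposition \ref{attained}]
Let $\|v_n\|_{2^*}=1$ and $\|\nabla v_n\|_2^2\to\sigma$. By \eqref{shells},
\[
1=\sum_j\|v_n\|_{L^{2^*}(A_j)}^{2^*}\le C\sup_j\|v_n\|_{L^{2^*}(A_j)}^{2^*-2}.
\]
After dilating each $v_n$, we may therefore assume $\|v_n\|_{L^{2^*}(A_0)}\ge c>0$. Along a subsequence, $v_n\to v$ weakly in $X$, strongly in each $L^2(A_j)$, and a.e.

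\smallskip
\textbf{Step 1.} We show that $v\ne0$. Fix $K$ with $\sigma<K<2^{-2/N}\mathcal S$. Each $x_0\in\overline A_0$ is the centre of a ball $B$, with $0\notin\overline B$, such that
\[
\|\nabla\varphi\|_2^2\ge K\|\varphi\|_{2^*}^2\qquad\text{for all }\varphi\in X\text{ supported in }B.
\]
For $x_0\in\Sigma_D$ this follows from the Sobolev inequality in $\R^N$. For $x_0\in\partial\Sigma_D$, flatten the boundary by a diffeomorphism whose differential at $x_0$ is an isometry. On a small ball this changes both norms by factors arbitrarily close to $1$, and in a half-space the inequality holds with constant $2^{-2/N}\mathcal S$ by even reflection.

Suppose $v=0$. Take $\alpha\in C_c^\infty(B)$ equal to $\pi/2$ near $x_0$, and put $a_n=v_n\sin\alpha$ and $b_n=v_n\cos\alpha$. Then
\[
|\nabla a_n|^2+|\nabla b_n|^2=|\nabla v_n|^2+|\nabla\alpha|^2v_n^2,\qquad
\|a_n\|_{2^*}^2+\|b_n\|_{2^*}^2\ge\|a_n^2+b_n^2\|_{2^*/2}=1 .
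\]
Since $\int|\nabla\alpha|^2v_n^2\to0$, it follows that
\[
\sigma+o(1)\ge K\|a_n\|_{2^*}^2+\sigma\|b_n\|_{2^*}^2\ge\sigma+(K-\sigma)\|a_n\|_{2^*}^2 .
\]
So $v_n\to0$ in $L^{2^*}$ on a neighbourhood of $x_0$. Finitely many such neighbourhoods cover $\overline A_0$, which contradicts $\|v_n\|_{L^{2^*}(A_0)}\ge c$.

\smallskip
\textbf{Step 2.} Let $\tau=\|v\|_{2^*}^{2^*}\in(0,1]$. By weak convergence and the Brezis--Lieb lemma,
\[
\sigma=\|\nabla v\|_2^2+\lim_{n\to\infty}\|\nabla(v_n-v)\|_2^2\ge\sigma\big(\tau^{2/2^*}+(1-\tau)^{2/2^*}\big).
\]
As $2/2^*<1$, this forces $\tau=1$. Then $R(v)\le\sigma$, and $v$ is a minimizer.
\end{proof}

For the last proof we use the level set method of \cite[Chapter 2]{LU}. Since the Sobolev inequality holds on the whole cone, the boundary and the vertex need no separate treatment.

\begin{proof}[Proof of Proposition \ref{bounded}]
For $k>0$ let $w_k=(w-k)_+$ and $g(k)=\int w_k$. Then
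\begin{equation}\label{tail}
k^pg(k)\le\int_{\{w>k\}}w^{2^*}\longrightarrow0\qquad\text{as }k\to\infty .
\end{equation}
Moreover $g$ is locally Lipschitz, with $-g'(k)=|\{w>k\}|$ for a.e.\ $k$. Testing \eqref{weak} with $w_k$ gives
\[
\sigma\|w_k\|_{2^*}^2\le\int(w_k+k)^pw_k\le2^p\big(\|w_k\|_{2^*}^{2^*}+k^pg(k)\big).
\]
Since $\|w_k\|_{2^*}\to0$, the first term on the right can be absorbed for large $k$. H\"older's inequality then yields, for a.e.\ large $k$,
\[
g(k)^2\le\|w_k\|_{2^*}^2\,|\{w>k\}|^{\frac{N+2}N}\le Ck^pg(k)\big(-g'(k)\big)^{\frac{N+2}N}.
\]
If $w$ were unbounded, $g$ would be positive everywhere, and this inequality would give
\[
-\big(g^{\frac2{N+2}}\big)'(k)\ge c\,k^{-\frac N{N-2}}
\]
with $c>0$. Integrating over $(k,\infty)$ we would get $g(k)\ge c'k^{-p}$ with $c'>0$ for all large $k$, contrary to \eqref{tail}.
\end{proof}

\end{document}
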